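\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dlp}{\dim_{\ell^p}}
\newcommand{\mydim}{\dim_{\mathrm{idl}}}
\newcommand{\ldm}{\mathrm{ldim}}

\title{Invariant exhaustions and $\ell^p$ dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaboriau asked whether an increasing sequence of closed invariant subspaces of $\ell^p(\Gamma;V)$ with dense union must meet every non-trivial closed invariant subspace. This article settles the question for every countable infinite group $\Gamma$ and every $p\in[1,\infty]$. The answer is yes exactly when $p=1$, or $p=2$, or $p=\infty$ and $\Gamma$ is not amenable. For $p\in\,]2,\infty[$ this proves a conjecture of Monod and Petersen. For $p\in\,]1,2[$ it shows that the positive answer stated by Gournay for amenable groups is incorrect, already for $\zz$. In these two ranges, no infinite group has an $\ell^p$ dimension which is normalized, monotone under injections of finite type, and continuous along such sequences.
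\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}\label{sintro}
%-------------------------------------------------------------------

This article concerns a test problem for $\ell^p$ analogues of the von Neumann dimension. Throughout, $\Gamma$ is an infinite discrete group and $V\neq\{0\}$ is a finite dimensional normed space over $\kk=\mathbb R$ or $\mathbb C$. The group acts on $\ell^p(\Gamma;V)$ by left translation, $(\gamma f)(\gamma')=f(\gamma^{-1}\gamma')$. Following \cite{MP}, an \emph{exhaustion} of $\ell^p(\Gamma;V)$ is an increasing sequence of closed invariant subspaces whose union is norm dense. The problem comes from $\ell^p$ cohomology. It is due to D.~Gaboriau and is recorded as \cite[Question 1.1]{Gou}.

\begin{ques}\label{qmain}
Given an exhaustion $(Y_n)$ of $\ell^p(\Gamma;V)$ and a closed invariant subspace $Y\neq\{0\}$, must $Y\cap Y_n$ be non-trivial for some $n$?
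\end{ques}

The answer is known to be yes for $p=1$ and $p=2$. Gournay \cite[Theorem 1.2]{Gou} states that it is yes for all $p\in[1,2]$ when $\Gamma$ is amenable. Monod and Petersen \cite{MP} proved that it is no for $p\in\,]2,\infty[$ when $\Gamma$ has an infinite elementary amenable subgroup, and they conjectured the same for every infinite group. Here is the complete answer.

\begin{teo}\label{tmain}
Let $\Gamma$ be a countable infinite group and $p\in[1,\infty]$. Question \ref{qmain} has a positive answer for all $Y$ and $(Y_n)$ if and only if $p\in\{1,2\}$, or $p=\infty$ and $\Gamma$ is not amenable. For $p<\infty$, countability is not needed.
\end{teo}

In particular, the conjecture of Monod and Petersen is true. Their proof reduces to Fourier analysis on an infinite Abelian subgroup, and so does not reach groups such as Tarski monsters. The counterexamples below are built by successive approximation in the group algebra, and the construction is symmetric in $p$ and its conjugate exponent.

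The article begins with stronger forms of the negative answer and their consequence for $\ell^p$ dimension. Section \ref{sdef} introduces a norm on the group algebra and sparse sequences in the group. Section \ref{ssmall} produces functions which are small in that norm, and section \ref{sfact} uses them to prove an approximate factorization. Section \ref{sinter} upgrades it to exact convolution equations, which give the counterexamples. The exponents $1$, $2$ and $\infty$ are treated in section \ref{send}. Section \ref{sinv} returns to Gournay's dimension, and section \ref{sfin} contains remarks and questions.

The iteration in section \ref{sinter} follows the method of S.~Brown \cite{Bro}, in the form used for systems of equations by Apostol, Bercovici, Foias and Pearcy \cite{ABFP}. The new ingredient is proposition \ref{pfact}, which makes that method available on every infinite group. Related pathologies are known for the one-sided shift on $\ell^p(\nn)$ with $p>2$, see \cite{AB} and \cite[\S10]{ACP}, and for cyclic vectors in $\ell^p(\zz)$ with $1<p<2$, see \cite{LO}.

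\emph{Correction:} Theorem \ref{tmain} contradicts \cite[Theorem 1.2]{Gou} for every $p\in\,]1,2[$. Section \ref{sinv} shows that the invariance property P2, on which the proof in \cite{Gou} relies, is false in this range. No result of \cite{Gou} is assumed in the proofs below.

%-------------------------------------------------------------------
\section{Properties}\label{sprop}
%-------------------------------------------------------------------

Fix $\Gamma$ and $p$. Suppose that $\mydim$ assigns a real number to each closed invariant subspace of each $\ell^p(\Gamma;V)$. Three of the properties proposed in \cite[\S2]{Gou} will matter, and their labels are kept.
\begin{itemize}
\item[P1] (Normalization) $\mydim\ell^p(\Gamma;V)=\dim_\kk V$.
\item[P2] (Invariance) $\mydim Y\le\mydim Y'$ whenever some map of finite type sends $Y$ injectively into $Y'$.
\item[P9'] (Left-continuity) $\mydim Y_n\to\dim_\kk V$ along every exhaustion of $\ell^p(\Gamma;V)$.
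\end{itemize}
A map is of \emph{finite type} if it is a right convolution by a finitely supported matrix-valued function. Coordinate projections are the only examples needed here.

The norm on $V$ plays no role, so let $V=\kk^d$ with the $\ell^p$ norm. An element of $\ell^p(\Gamma;V)$ is then a tuple $y=(y^1,\dots,y^d)$ of elements of $\ell^p(\Gamma)$. The main results are the next two theorems.

\begin{teo}\label{tmid}
Let $\Gamma$ be any infinite group and let $p\in\,]1,\infty[$, $p\neq2$.
\begin{itemize}
\item[(a)] There are two exhaustions $(Y_n)$ and $(Y'_n)$ of $\ell^p(\Gamma;V)$ such that $Y_n\cap Y'_m=\{0\}$ for all $n$ and $m$.
\item[(b)] There is an exhaustion $(Y_n)$ of $\ell^p(\Gamma;V)$ such that the first coordinate $y\mapsto y^1$ is injective on every $Y_n$.
\end{itemize}
\end{teo}

\begin{teo}\label{tinfty}
Let $\Gamma$ be a countable infinite group.
\begin{itemize}
\item[(a)] If $\Gamma$ is amenable, some exhaustion of $\ell^\infty(\Gamma;V)$ contains no non-zero constant function.
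\item[(b)] If $\Gamma$ is not amenable, every exhaustion $(Y_n)$ of $\ell^\infty(\Gamma;V)$ satisfies $Y_n=\ell^\infty(\Gamma;V)$ for large $n$.
\end{itemize}
\end{teo}

The resulting answers to question \ref{qmain} are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $p=1$ & $p\in\,]1,2[$ & $p=2$ & $p\in\,]2,\infty[$ & $p=\infty$\\
\hline
$\Gamma$ amenable & yes & no & yes & no & no\\
$\Gamma$ not amenable & yes & no & yes & no & yes
\end{tabular}
\end{center}

\begin{cor}\label{cnodim}
If $\Gamma$ is infinite and $p\in\,]1,\infty[$, $p\ne2$, then no function $\mydim$ satisfies P1, P2 and P9'.
\end{cor}

\begin{proof}
Take $d=2$ in theorem \ref{tmid}(b). Then P1 and P2 give $\mydim Y_n\le1$ for all $n$, whereas P9' gives $\mydim Y_n\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
For $p\in\,]1,\infty[$, $p\ne2$, apply theorem \ref{tmid}(a) and take $Y=Y'_m$ with $m$ so large that $Y'_m\neq\{0\}$. For $p=\infty$, apply theorem \ref{tinfty}, with $Y$ the space of constant functions in the amenable case. The known cases $p=1$ and $p=2$ are recalled in remark \ref{r12}.
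\end{proof}

%-------------------------------------------------------------------
\section{Definitions and sparse sequences}\label{sdef}
%-------------------------------------------------------------------

Until the end of section \ref{sinter}, $p\in\,]1,\infty[$ and $p'=p/(p-1)$. The algebra of finitely supported functions on $\Gamma$ is denoted by $\kk\Gamma$, and convolution is written as a product:
\[
(fg)(\gamma)=\sum_{\gamma'\in\Gamma}f(\gamma')\,g(\gamma'^{-1}\gamma).
\]
A group element is identified with its Dirac mass, and the unit is $\delta_e$. The involution $\check f(\gamma)=f(\gamma^{-1})$ reverses products and preserves all $\ell^r$ norms. By H\"older's inequality, $\|f\phi\|_\infty\le\|f\|_p\|\phi\|_{p'}$. So each $\phi\in\ell^{p'}(\Gamma)$ defines a continuous equivariant map $f\mapsto f\phi$ from $\ell^p(\Gamma)$ to $\ell^\infty(\Gamma)$.

Errors will be measured in the following version of the Fig\`a-Talamanca--Herz norm \cite{Her}.

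\begin{defi}
For $h\in\kk\Gamma$, let $\|h\|_A$ be the infimum of $\sum_k\|a_k\|_p\|b_k\|_{p'}$ over all finite decompositions $h=\sum_ka_kb_k$ with $a_k,b_k\in\kk\Gamma$.
\end{defi}

The inequalities of H\"older and Young give, for $f,g,h\in\kk\Gamma$,
\begin{equation}\label{eA}
\|h\|_\infty\le\|h\|_A\le\|h\|_{p'},\qquad \|fhg\|_A\le\|f\|_1\|h\|_A\|g\|_1 .
\end{equation}
Another consequence of H\"older's inequality will be used often. If $X$ is finite and $\psi:X\to\Gamma$ is at most $m$-to-one, then for scalars $c_x$ and $r\in[1,\infty[$,
\begin{equation}\label{emult}
\Big\|\sum_{x\in X}c_x\psi(x)\Big\|_r\le m\Big(\sum_{x\in X}|c_x|^r\Big)^{1/r},
\end{equation}
with equality when $m=1$.

The \emph{FC-centre} of a group is the subgroup of elements with finite conjugacy class.

\begin{lem}\label{lsub}
There is an infinite subgroup $H\subset\Gamma$ which either is Abelian, or has an FC-centre which is finite and central in $H$.
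\end{lem}

\begin{proof}
Let $\Delta$ be the FC-centre of $\Gamma$. The centralizer of a finite subset of $\Delta$ has finite index in $\Gamma$. If $\Delta$ is infinite, every such centralizer contains infinitely many elements of $\Delta$. One can then choose inductively an infinite commuting subset of $\Delta$, and it generates a suitable $H$. If $\Delta$ is finite, let $H$ be its centralizer. As $H$ has finite index, its FC-centre is $\Delta\cap H$, which is central in $H$.
\end{proof}

Fix such an $H$ and let $Z$ be its FC-centre. In both cases $Z$ is central in $H$, and in the first case $Z=H$. For $w\in\kk H$, write $w|_Z$ for the function equal to $w$ on $Z$ and to $0$ elsewhere.

\begin{defi}
Let $F=F^{-1}$ be a finite subset of $\Gamma$ containing $e$. Given a sequence $(s_n)_{n\ge1}$ in $H$, let $F_n$ be the set of products of at most $6n$ elements of $F\cup\{s_i^{\pm1}\mid i<n\}$. The sequence is \emph{sparse over $F$} if, for every $n$,
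\begin{itemize}
\item[(S1)] $s_n\notin F_n$;
\item[(S2)] $s_n\gamma s_n^{-1}\notin F_n$ for all $\gamma\in(F_n\cap H)\smallsetminus Z$.
\end{itemize}
\end{defi}

Sparse sequences exist over every $F$. Indeed, once $s_1,\dots,s_{n-1}$ are chosen, (S1) excludes finitely many points of $H$. Condition (S2) excludes finitely many cosets of centralizers of elements of $H\smallsetminus Z$, and these centralizers have infinite index in $H$. By B.~H.~Neumann's lemma \cite{Neu}, a group is never a finite union of cosets of subgroups of infinite index. So $s_n$ can be chosen.

To a sparse sequence, associate the functions
\[
\xi_N=N^{-1/p}\sum_{i=1}^Ns_i,\qquad \eta_N=N^{-1/p'}\sum_{i=1}^Ns_i^{-1}.
\]

\begin{lem}\label{lavg}
Let $p\in\,]1,2[$ and let $(s_n)$ be sparse over $F$. Let $a$ be supported in $F$, and $w$ in $F\cap H$.
\begin{itemize}
\item[(a)] As $N\to\infty$, $\|\xi_N\|_A\to0$ and $\|\xi_Nw\eta_N-w|_Z\|_A\to0$.
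\item[(b)] $\|a\xi_N\|_p=\|a\|_p$ and $\|\eta_Na\|_{p'}=\|a\|_{p'}$.
\item[(c)] If $Z$ is finite, then $\|a\xi_Nw\|_p\le|Z|\,\|a\|_p\|w\|_p$ and $\|w\eta_Na\|_{p'}\le|Z|\,\|w\|_{p'}\|a\|_{p'}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eA}, it is enough to estimate $\ell^{p'}$ norms. The $s_i$ are distinct, so $\|\xi_N\|_{p'}=N^{1/p'-1/p}\to0$. For $\gamma\in F\cap H$,
\[
\xi_N\gamma\eta_N=\frac1N\sum_is_i\gamma s_i^{-1}+\frac1N\sum_{i\ne j}s_i\gamma s_j^{-1}.
\]
The first term equals $\gamma$ if $\gamma\in Z$. If $\gamma\notin Z$, the conjugates $s_i\gamma s_i^{-1}$ are distinct by (S2), and the first term has norm $N^{1/p'-1}\to0$.

In the second term, (S1) shows that the element $s_i\gamma s_j^{-1}$ determines $\max(i,j)$. Once it is known which of $i$ and $j$ is the larger, the other index is determined too. By \eqref{emult}, this term has norm at most $2N^{2/p'-1}$, which tends to $0$ since $p'>2$. The claim follows by linearity in $w$.

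(b) and (c). Suppose $ks_il=k's_jl'$ with $k,k'\in F$ and $l,l'\in F\cap H$. Then $i=j$ by (S1). Hence $s_i(l'l^{-1})s_i^{-1}=k'^{-1}k$, and (S2) gives $l'l^{-1}\in Z$. So the map $(k,i,l)\mapsto ks_il$ is at most $|Z|$-to-one, and it is injective when $l=e$ is fixed. Now \eqref{emult} gives the estimates for $\xi_N$. Those for $\eta_N$ follow in the same way after applying $f\mapsto\check f$.
\end{proof}

%-------------------------------------------------------------------
\section{Small elements}\label{ssmall}
%-------------------------------------------------------------------

In this section $p\in\,]1,2[$. By lemma \ref{lavg}, $\xi_N\eta_N$ is close to $\delta_e$ and the factor $\xi_N$ is small for $\|\cdot\|_A$. The aim is to make the other factor small too. In the Abelian case this happens by itself.

\begin{lem}\label{lab}
If $H$ is Abelian and $(s_n)$ is sparse, then $\|\eta_N\|_A\to0$.
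\end{lem}

\begin{proof}
For $I\subset\{1,\dots,N\}$ put $s_I=\prod_{i\in I}s_i$. If $I$ and $J$ are disjoint, (S1) shows that the element $s_Is_J^{-1}$ determines whether $I\cup J$ is empty and, if it is not, the largest index in $I\cup J$. Removing that index and using induction gives two facts. The $s_I$ are pairwise distinct. Also, at most $2^r$ disjoint pairs $(I,J)$ with $|I|+|J|=r$ give the same element $s_Is_J^{-1}$.

Fix $m\geq1$, let $N>2m+1$, and put
\[
\sigma_m=\sum_{|I|=m}s_I,\qquad D_j=\sum_{\substack{|I|=j,\ |J|=j+1\\ I\cap J=\varnothing}}s_Is_J^{-1}.
\]
Then $D_0=N^{1/p'}\eta_N$, and $\|D_j\|_{p'}\le2^{2j+1}N^{(2j+1)/p'}$ by \eqref{emult}. Cancelling the common indices in each term of the product gives
\[
\sigma_m\check\sigma_{m+1}=\sum_{j=0}^m\binom{N-2j-1}{m-j}D_j .
\]
On the other hand,
\[
\|\sigma_m\check\sigma_{m+1}\|_A\le\binom Nm^{1/p}\binom N{m+1}^{1/p'}\le\binom Nm\Big(\frac N{m+1}\Big)^{1/p'}.
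\]
Isolate the term $j=0$, use \eqref{eA} on the others, and divide by $\binom{N-1}mN^{1/p'}$. This yields
\[
\|\eta_N\|_A\le\frac N{N-m}\,(m+1)^{-1/p'}+\sum_{j=1}^mO\big(N^{j(2/p'-1)}\big),
\]
with constants depending only on $m$. As $p'>2$, it follows that $\limsup_N\|\eta_N\|_A\le(m+1)^{-1/p'}$, and $m$ is arbitrary.
\end{proof}

Suppose now that $Z$ is finite. The commutative semisimple algebra $\kk Z$ is a direct sum of at most $|Z|$ fields $\pi\kk Z$. Here $\pi$ runs over the minimal idempotents of $\kk Z$. These are central in $\kk H$, pairwise orthogonal, and sum to $\delta_e$.

The next lemma rests on the fact that $\pi\ell^p(H)$ is not a convolution algebra. For trivial $Z$, this is the discrete case of the $L^p$-conjecture proved by Saeki \cite{Sae}. A direct proof is given because the factor $\pi$ is needed.

\begin{lem}\label{lalg}
Suppose $Z$ is finite. For each minimal idempotent $\pi$ and each $\eps>0$, there are $y',y''\in\pi\kk H$ with $\|y'y''\|_{p'}=1$ and $\|y'\|_p\|y''\|_{p'}\le\eps$.
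\end{lem}

\begin{proof}
If not, $\|y'y''\|_{p'}\le\eps^{-1}\|y'\|_p\|y''\|_{p'}$ for all $y',y''\in\pi\kk H$. Put $B=\eps^{-1}\|\pi\|_1$. For $f,g\in\pi\kk H$ and $y\in\kk H$,
\[
|(fgy)(e)|\le\|f\|_p\,\|g\,\pi y\|_{p'}\le B\|f\|_p\|g\|_p\|y\|_{p'}.
\]
Taking the supremum over $\|y\|_{p'}\le1$ gives
\begin{equation}\label{ealg}
\|fg\|_p\le B\|f\|_p\|g\|_p\qquad\text{for all }f,g\in\pi\kk H.
\end{equation}

Let $(s_n)$ be sparse over $Z$. By a \emph{word} we mean a possibly empty product $s_{i_1}\cdots s_{i_k}$ with pairwise distinct indices. We claim that different words lie in different cosets of $Z$. Suppose $w'=wz$ with $z\in Z$, and argue by induction on the largest index $n$ occurring in $w$ or $w'$. By (S1), $s_n$ occurs in both, say $w=w_1s_nw_2$ and $w'=w_1's_nw_2'$. Then
\[
s_n(w_2'w_2^{-1})s_n^{-1}=w_1'^{-1}w_1z.
\]
By (S2), $w_2'w_2^{-1}\in Z$, and therefore $w_1'^{-1}w_1\in Z$. By induction $w_1=w_1'$ and $w_2=w_2'$ as words, which proves the claim.

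Let $T_k=N^{-k/p}\,\pi\sum w$, where the sum is over the words of length $k$ in $s_1,\dots,s_N$. By the claim, the functions $\pi w$ have disjoint supports. There are $(1+o(1))N^k$ words of length $k$, so for finitely many fixed scalars $\lambda_k$,
\begin{equation}\label{eseq}
\lim_{N\to\infty}\Big\|\sum_k\lambda_kT_k\Big\|_p=\|\pi\|_p\Big(\sum_k|\lambda_k|^p\Big)^{1/p}.
\end{equation}
The difference $T_1T_k-T_{k+1}$ consists of the terms $\pi s_iw$ in which $w$ contains $s_i$. For each $i$ there are at most $kN^{k-1}$ such words $w$. Hence
\[
\|T_1T_k-T_{k+1}\|_p\le N^{-(k+1)/p}\cdot N\cdot\|\pi\|_p(kN^{k-1})^{1/p}=k^{1/p}\|\pi\|_pN^{1-2/p},
\]
which tends to $0$ since $p<2$. Together with \eqref{ealg} and induction on $k$, this gives $\|T_1^k-T_k\|_p\to0$ for each $k\geq1$. So \eqref{eseq} remains true with $T_1^k$ in place of $T_k$.

Apply \eqref{ealg} with $f=g=T_1+T_1^2+\dots+T_1^n$ and let $N\to\infty$. In the expansion of $f^2$, the coefficient of $T_1^{k+1}$ is $k$ for $1\le k\le n$. Therefore
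\[
\Big(\sum_{k=1}^nk^p\Big)^{1/p}\le B\|\pi\|_p\,n^{2/p}.
\]
The left side grows like $n^{1+1/p}$. As $p>1$, this is a contradiction for large $n$.
\end{proof}

\begin{lem}\label{lxy}
Suppose $Z$ is finite. There is a constant $M$, depending only on $Z$, with the following property. For every $\eps>0$ there are $x,y,y'_\pi,y''_\pi\in\kk H$ such that
\[
(xy)|_Z=\delta_e,\qquad \|x\|_p\le M,\qquad \|y\|_{p'}\le M,
\]
\[
y=\sum_\pi y'_\pi y''_\pi,\qquad \sum_\pi\|y'_\pi\|_p\|y''_\pi\|_{p'}\le\eps .
\]
\end{lem}

\begin{proof}
Take $y'_\pi,y''_\pi$ from lemma \ref{lalg} with $\eps/|Z|$ in place of $\eps$, and put $y_\pi=y'_\pi y''_\pi$. Choose $x'_\pi\in\kk H$ with $\|x'_\pi\|_p=1$ and $(x'_\pi y_\pi)(e)=1$.

Restriction to $Z$ commutes with multiplication by $\kk Z$. So $\zeta_\pi=(x'_\pi y_\pi)|_Z$ belongs to the field $\pi\kk Z$, and $\|\zeta_\pi\|_1\ge1$. Inversion in this field is bounded on the unit sphere, by compactness. Hence $\|\zeta_\pi^{-1}\|_1\le M_0$ for some $M_0\geq1$ depending only on $Z$.

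Put $x_\pi=\zeta_\pi^{-1}x'_\pi\in\pi\kk H$. Then $\|x_\pi\|_p\le M_0$ and $(x_\pi y_\pi)|_Z=\pi$. Since the idempotents are central and orthogonal, $x=\sum x_\pi$ and $y=\sum y_\pi$ satisfy $(xy)|_Z=\sum\pi=\delta_e$. Take $M=|Z|M_0$.
\end{proof}

%-------------------------------------------------------------------
\section{Factorization}\label{sfact}
%-------------------------------------------------------------------

\begin{defi}
A pair $(\alpha,\beta)$ of positive numbers is \emph{admissible} for $h\in\kk\Gamma$ if, for every $\eps>0$, there are $u,v\in\kk\Gamma$ with
\[
\|u\|_p\le\alpha,\quad\|v\|_{p'}\le\beta,\quad\|u\|_A\le\eps,\quad\|v\|_A\le\eps,\quad\|uv-h\|_A\le\eps .
\]
Let $\nu(h)\in[0,\infty]$ be the infimum of $\alpha\beta$ over the admissible pairs.
\end{defi}

Replacing $(u,v)$ by $(tu,t^{-1}v)$ shows that every pair with $\alpha\beta>\nu(h)$ is admissible.

\begin{lem}\label{ladd}
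For $h_1,h_2\in\kk\Gamma$, $\nu(h_1+h_2)\le\nu(h_1)+\nu(h_2)$.
\end{lem}

\begin{proof}
Let $c_i>\nu(h_i)$, let $c>c_1+c_2$ and let $\eps>0$. The pair $(c_i^{1/p},c_i^{1/p'})$ is admissible for $h_i$. First choose $u_1,v_1$ for $h_1$ with precision $\eps$. Then choose $u_2,v_2$ for $h_2$ with precision $\eps'$. Put $u=u_1+u_2$ and $v=v_1+v_2$. By \eqref{eA},
\[
\|uv-h_1-h_2\|_A\le\eps+\eps'\big(1+\|u_1\|_1+\|v_1\|_1\big),
\]
and $\|u\|_A,\|v\|_A\le\eps+\eps'$. Moreover $\|u_2\|_\infty\le\eps'$, so
\[
\|u\|_p^p\le\sum_{\gamma:\,u_1(\gamma)\neq0}\big(|u_1(\gamma)|+\eps'\big)^p+c_2 .
\]
This is less than $c$ for small $\eps'$, because the sum is finite. Similarly $\|v\|_{p'}^{p'}<c$ for small $\eps'$. Thus $(c^{1/p},c^{1/p'})$ is admissible for $h_1+h_2$.
\end{proof}

\begin{prop}\label{pfact}
Let $\Gamma$ be infinite and $p\in\,]1,\infty[$, $p\neq2$. There is a constant $C>0$ such that $\nu(h)\le C\|h\|_A$ for all $h\in\kk\Gamma$.
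\end{prop}

\begin{proof}
Since $f\mapsto\check f$ reverses products, it exchanges the norms $\|\cdot\|_A$ attached to $p$ and to $p'$. It also exchanges the two functions $\nu$. So it may be assumed that $p<2$. By lemma \ref{ladd}, it is enough to prove that $\nu(ab)\le C\|a\|_p\|b\|_{p'}$ for non-zero $a,b\in\kk\Gamma$.

Suppose first that $H$ is Abelian. Take a sequence which is sparse over a set $F$ containing the supports of $a$ and $b$. Put $u=a\xi_N$ and $v=\eta_Nb$. By lemma \ref{lavg}(b), $\|u\|_p=\|a\|_p$ and $\|v\|_{p'}=\|b\|_{p'}$. By \eqref{eA} and lemmas \ref{lavg}(a) and \ref{lab}, the three functions $u$, $v$ and $uv-ab=a(\xi_N\eta_N-\delta_e)b$ tend to $0$ for $\|\cdot\|_A$. So $C=1$ works.

Suppose now that $Z$ is finite. Given $\eps>0$, take $x,y,y'_\pi,y''_\pi$ from lemma \ref{lxy}. Then take a sequence which is sparse over a set $F$ containing the supports of $a$, $b$, $x$, $y$, $xy$ and the $y''_\pi$. Put
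\[
u=a\,\xi_N\,x,\qquad v=y\,\eta_N\,b .
\]
Lemma \ref{lavg}(c) gives $\|u\|_p\le|Z|M\|a\|_p$ and $\|v\|_{p'}\le|Z|M\|b\|_{p'}$, and these bounds do not depend on $\eps$ or $N$. It also gives
\[
\|v\|_A\le\sum_\pi\|y'_\pi\|_p\,\|y''_\pi\eta_Nb\|_{p'}\le|Z|\,\|b\|_{p'}\,\eps .
\]
Finally, by \eqref{eA} and lemma \ref{lavg}(a), both $u$ and
\[
uv-ab=a\big(\xi_N\,xy\,\eta_N-(xy)|_Z\big)b
\]
tend to $0$ for $\|\cdot\|_A$ as $N\to\infty$. So $C=|Z|^2M^2$ works.
\end{proof}

%-------------------------------------------------------------------
\section{Trivial intersections}\label{sinter}
%-------------------------------------------------------------------

Because both factors in proposition \ref{pfact} are small for $\|\cdot\|_A$, one convolution equation can be corrected while finitely many others are hardly disturbed. This allows countable systems to be solved exactly.

\begin{prop}\label{psys}
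Let $\Gamma$ be infinite and $p\in\,]1,\infty[$, $p\neq2$. Let $I$ and $J$ be countable sets, and for each $j\in J$ let $I_j\subset I$ be finite. Let $f_i,h_{ij}\in\kk\Gamma$, $c_{ij}\in\kk$ and $\eps_i>0$ be given. Then there are $g_i\in\ell^p(\Gamma)$ and $\phi_j\in\ell^{p'}(\Gamma)$ such that $\|g_i-f_i\|_p\le\eps_i$ for all $i\in I$ and
\[
g_i\phi_j=c_{ij}g_i+h_{ij}\qquad\text{for all }j\in J,\ i\in I_j .
\]
\end{prop}

\begin{proof}
Let $(i_n,j_n)_{n\ge1}$ be a list of the pairs $(i,j)$ with $i\in I_j$, in which each pair appears infinitely often. With $C$ as in proposition \ref{pfact}, choose $\theta_n>0$ such that
\[
\theta_{n+1}\le\theta_n/2,\qquad 2C\theta_n<\eps_{i_n}2^{-2n-1}.
\]
Start from $g_i=f_i$ and $\phi_j=0$. Step $n$ \emph{visits} the pair $(i_n,j_n)$: it adds some $u_n\in\kk\Gamma$ to $g_{i_n}$ and some $v_n\in\kk\Gamma$ to $\phi_{j_n}$. At any stage, the \emph{defect} of a pair is $r_{ij}=c_{ij}g_i+h_{ij}-g_i\phi_j\in\kk\Gamma$. The steps will satisfy three conditions.
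\begin{itemize}
\item[(i)] Just after step $n$, $\|r_{i_nj_n}\|_A\le\theta_n$.
\item[(ii)] Step $n$ changes the defect of every other pair already visited by at most $\theta_n$ for $\|\cdot\|_A$.
\item[(iii)] If step $n$ is the first visit to its pair, then $\|u_n\|_p\le\eps_{i_n}2^{-n-1}$. If the previous visit was step $m$, then $\|u_n\|_p\le\eps_{i_n}2^{-m-1}$ and $\|v_n\|_{p'}\le2^{-m}$.
\end{itemize}
By (i) and (ii), as long as the latest visit to $(i,j)$ is step $m$,
\begin{equation}\label{edef}
\|r_{ij}\|_A\le\theta_m+\theta_{m+1}+\dots\le2\theta_m .
\end{equation}

Suppose the steps before $n$ are done, and write $(i,j)=(i_n,j_n)$. On a first visit, put $\alpha=\eps_i2^{-n-1}$ and choose any $\beta>\nu(r_{ij})/\alpha$. This is possible since $\nu(r_{ij})$ is finite. If the previous visit was step $m$, put $\alpha=\eps_i2^{-m-1}$ and $\beta=2^{-m}$. Then $\nu(r_{ij})\le2C\theta_m<\alpha\beta$ by \eqref{edef}. In both cases $(\alpha,\beta)$ is admissible for $r_{ij}$. Take corresponding $u_n,v_n$ with precision $\eps$, so that (iii) holds.

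In terms of the values before the step, the new defect of $(i,j)$ is
\[
(r_{ij}-u_nv_n)+c_{ij}u_n-u_n\phi_j-g_iv_n .
\]
The defect of a pair $(i,j')$ with $j'\neq j$ changes by $c_{ij'}u_n-u_n\phi_{j'}$. That of a pair $(i',j)$ with $i'\neq i$ changes by $-g_{i'}v_n$. No other defect changes. The current $g$'s and $\phi$'s have finite support, and only finitely many pairs have been visited. By \eqref{eA}, conditions (i) and (ii) therefore hold when $\eps$ is small enough. This completes the construction.

Each step $m$ is the previous visit for exactly one later step. So (iii) bounds the sum of the $\ell^p$ norms of the corrections to $g_i$ by
\[
\eps_i\sum_{n\geq1}2^{-n-1}+\eps_i\sum_{m\geq1}2^{-m-1}=\eps_i.
\]
As $I_j$ is finite, only finitely many corrections to $\phi_j$ come from first visits. The $\ell^{p'}$ norms of the others sum to at most $1$. Hence each $g_i$ converges in $\ell^p(\Gamma)$, within $\eps_i$ of $f_i$, and each $\phi_j$ converges in $\ell^{p'}(\Gamma)$. By \eqref{edef} and \eqref{eA}, each defect tends to $0$ uniformly. Convolution is continuous from $\ell^p\times\ell^{p'}$ to $\ell^\infty$, so the limits solve the system.
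\end{proof}

Let $\ee_k\in\ell^p(\Gamma;V)$ have $\delta_e$ as its $k$-th coordinate and $0$ as the others.

\begin{proof}[Proof of Theorem \ref{tmid}]
Let $(f_m)_{m\geq1}$ be a sequence which runs periodically through $\ee_1,\dots,\ee_d$. Suppose $\|g_m-f_m\|_p\to0$. Then the closed invariant subspaces generated by $g_1,\dots,g_n$ form an exhaustion. Indeed, the closure of their union is invariant and contains every $\ee_k$.

(a) Apply proposition \ref{psys} with $I=\nn\times\{1,\dots,d\}\times\{0,1\}$, $J=\nn$ and $I_n=\{(m,k,c)\mid m\le n\}$. For $i=(m,k,c)$, the initial function is $f_m^k$, the tolerance is $1/m$, $c_{in}=c$ and $h_{in}=0$. This gives $g_m,g'_m\in\ell^p(\Gamma;V)$, both within $d/m$ of $f_m$, and $\phi_n\in\ell^{p'}(\Gamma)$ such that, coordinate by coordinate,
\[
g_m\phi_n=0\quad\text{and}\quad g'_m\phi_n=g'_m\qquad\text{for }m\le n .
\]
Let $(Y_n)$ and $(Y'_n)$ be the exhaustions generated by the $g_m$ and the $g'_m$. The map $y\mapsto y\phi_n$ is equivariant and continuous into $\ell^\infty(\Gamma;V)$. So it is zero on $Y_n$ and the identity on $Y'_n$. Hence $Y_n\cap Y'_n=\{0\}$ for all $n$. The claim follows because both sequences increase.

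(b) Assume $d\geq2$, as there is nothing to prove otherwise. Apply proposition \ref{psys} with $I=\nn$, $J=\nn\times\{2,\dots,d\}$ and $I_{(n,k)}=\{1,\dots,n\}$. The initial functions are $f_m^1$, the tolerances are $1/m$, the scalars are $0$, and $h_{m,(n,k)}=f_m^k$. This gives $g_m^1$ within $1/m$ of $f_m^1$, and $\phi_{n,k}\in\ell^{p'}(\Gamma)$, such that $g_m^1\phi_{n,k}=f_m^k$ for $m\le n$.

Let $(Y_n)$ be the exhaustion generated by the $g_m=(g_m^1,f_m^2,\dots,f_m^d)$. By equivariance and continuity, every $y\in Y_n$ satisfies $y^k=y^1\phi_{n,k}$ for $k\geq2$. So $y^1=0$ implies $y=0$.
\end{proof}

%-------------------------------------------------------------------
\section{The remaining exponents}\label{send}
%-------------------------------------------------------------------

\begin{rem}\label{r12}
The cases $p=1$ and $p=2$ are known, see \cite[Remark 9.1 and \S9]{Gou}. Here are the arguments for general $V$.

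For $p=1$ and $n$ large, $Y_n$ contains $y_1,\dots,y_d$ with $\|y_k-\ee_k\|_1<1$. The operator $a\mapsto\sum_ka^ky_k$ on $\ell^1(\Gamma;V)$ has range in $Y_n$. Its distance to the identity is less than $1$, so it is onto. Thus $Y_n=\ell^1(\Gamma;V)$.

For $p=2$, complexify if necessary and use the von Neumann dimension \cite[\S1.1]{Luc}. One has $\dim Y>0$, $\dim Y_n\to d$ and $\dim(Y\cap Y_n)\ge\dim Y+\dim Y_n-d$. So $Y\cap Y_n\neq\{0\}$ for large $n$.
\end{rem}

Three classical facts are needed for $p=\infty$. There is a bounded linear surjection $\ell^\infty(\nn)\to\ell^2(\nn)$ \cite{Ros}. Weak$^*$-null sequences in $\ell^\infty(\nn)^*$ are weakly null (Grothendieck). Weakly convergent sequences in $L^1$ of a probability space are uniformly integrable (Dunford--Pettis). For the last two, see \cite[Chapter VII]{Die}.

\begin{proof}[Proof of Theorem \ref{tinfty}]
(a) By taking products, it is enough to treat $V=\kk$. Let $(\Omega_k)$ be finite sets with $|\gamma\Omega_k\triangle\Omega_k|/|\Omega_k|\to0$ for every $\gamma$. After right translations, they are pairwise disjoint. Split $\nn$ into infinite sets $N_1,N_2,\dots$. Let $m_j(f)$ be the limit of the averages of $f$ over $\Omega_k$ along a free ultrafilter containing $N_j$.

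The map $m=(m_j)_j:\ell^\infty(\Gamma)\to\ell^\infty(\nn)$ is bounded and translation invariant, and $m(1)=1$. It is onto, because $m_j(f)=t_j$ when $f$ equals $t_j$ on $\bigcup_{k\in N_j}\Omega_k$.

Let $R:\ell^\infty(\nn)\to\ell^2(\nn)$ be a bounded surjection. The sequences bounded away from zero span $\ell^\infty(\nn)$, so $Rw\neq0$ for one of them. Replacing $R$ by $t\mapsto R(wt)$, assume $R1\ne0$. Composing with a unitary operator, assume further that $R1$ has infinite support. Put
\[
Y_n=\{f\in\ell^\infty(\Gamma)\mid Rm(f)\text{ is supported in }\{1,\dots,n\}\}.
\]
These subspaces are closed, invariant and increasing, and none contains $1$. Their union is dense, since the surjection $Rm$ is an open map.

(b) Identify $\ell^\infty(\Gamma;V)$ with $C(S)$, where $S=\beta\Gamma\times\{1,\dots,d\}$ and $\beta\Gamma$ is the Stone--\v Cech compactification. As $\Gamma$ is not amenable, $S$ has no invariant probability measure. Suppose that every $Y_n$ is proper, and choose a measure $\mu_n$ of norm $1$ which annihilates $Y_n$.

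Let $\lambda$ be a convex combination, with positive weights, of the countably many measures $\gamma|\mu_n|$. It is quasi-invariant. Let $U$ be the associated orthogonal representation on real $L^2(S,\lambda)$. It preserves positivity and satisfies $(U_\gamma\rho)^2\lambda=\gamma(\rho^2\lambda)$. In particular it has no non-zero invariant vector.

Put $\rho_n=(d|\mu_n|/d\lambda)^{1/2}$. The vector of least norm in the closed convex hull of the orbit of $\rho_n$ is invariant, so it is $0$. Hence there is $\gamma_n\in\Gamma$ with $\int U_{\gamma_n}\rho_n\,d\lambda<1/n$. The densities $w_n=d(\gamma_n\mu_n)/d\lambda$ then satisfy
\[
\int|w_n|\,d\lambda=1,\qquad\int|w_n|^{1/2}\,d\lambda\to0 .
\]
So they tend to $0$ in measure but not in norm, and they are not uniformly integrable.

However, $\gamma_n\mu_n$ has norm $1$ and annihilates $Y_n$. Since $\bigcup Y_n$ is dense, this sequence is weak$^*$-null. By Grothendieck's theorem it is weakly null in $C(S)^*$, hence in the closed subspace $L^1(\lambda)$. This contradicts the Dunford--Pettis theorem.
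\end{proof}

%-------------------------------------------------------------------
\section{Continuity and invariance}\label{sinv}
%-------------------------------------------------------------------

Let $\Gamma$ be countable and amenable, with F\o lner sequence $(\Omega_i)$. Gournay's dimension \cite[\S3]{Gou} is defined as follows. For a finite set $\Omega$, let $\ldm_\eps(Y,\Omega)$ be the least codimension of a linear subspace $L\subset Y$ whose unit ball has diameter at most $\eps$ for the seminorm $\|\cdot\|_{\ell^p(\Omega)}$. Then
\[
\dlp Y=\lim_{\eps\to0}\,\limsup_{i\to\infty}\frac{\ldm_\eps(Y,\Omega_i)}{|\Omega_i|}.
\]
Taking for $L$ the elements which vanish on $\Omega$ shows that $\dlp Y\le d$.

By corollary \ref{cnodim}, one of P1, P2 and P9' fails for $\dlp$ when $p\in\,]1,2[$. The next proposition confirms P1 and P9'. The latter is \cite[Proposition 6.2]{Gou}; a short independent proof is included so that the failure is located beyond doubt.

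\begin{prop}\label{pcont}
Let $p\in[1,2]$. If an invariant subspace $Y\subset\ell^p(\Gamma;V)$ contains $y_1,\dots,y_d$ with $\|y_k-\ee_k\|_p\le\theta$, then $\dlp Y\ge d\big(1-(3\theta)^p\big)$. Consequently $\dlp$ satisfies P1 and P9'.
\end{prop}

\begin{proof}
Let $\Omega$ be finite and $n=d|\Omega|$. Identify $\kk^n$ with the functions in $\ell^p(\Gamma;V)$ supported in $\Omega$. For $a\in\kk^n$, write $Ta=\sum_ka^ky_k=a+Ea$. Then $Ta\in Y$, and each of the $n$ columns of the matrix $E$ has $\ell^p$ norm at most $\theta$.

Let $L\subset Y$ have codimension less than $n(1-(3\theta)^p)$. Let $P$ be the Euclidean orthogonal projection of $\kk^n$ onto $T^{-1}L$, so that $\mathrm{Tr}\,P>n(3\theta)^p$. Put $a=PG$, where $G$ is a standard Gaussian vector. Let $c$ be the $p$-th absolute moment of a coordinate of $G$, and let $E_x$ denote the rows of $E$. Since $p\le2$,
\[
\mathbb E\|Ea\|_p^p\le c\sum_x\|E_x\|_2^p\le c\sum_x\|E_x\|_p^p\le cn\theta^p,
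\]
\[
\mathbb E\|a\|_p^p=c\sum_jP_{jj}^{p/2}\ge c\,\mathrm{Tr}\,P>3^pcn\theta^p .
\]
So some $a\in T^{-1}L$ satisfies $\|a\|_p>3\|Ea\|_p$. Then $y=Ta$ is a non-zero element of $L$ and
\[
\|y\|_{\ell^p(\Omega)}\ge\tfrac23\|a\|_p\ge\tfrac12\|y\|_p.
\]
The unit ball of $L$ thus has diameter at least $1$ for the seminorm. This proves that $\ldm_\eps(Y,\Omega)\ge n(1-(3\theta)^p)$ for $\eps<1$, which gives the bound. Along an exhaustion, $\theta$ can be taken to tend to $0$.
\end{proof}

\begin{cor}
Let $\Gamma$ be countable, infinite and amenable, and let $p\in\,]1,2[$. There are closed invariant subspaces of $\ell^p(\Gamma;\kk^d)$, with $\dlp$ arbitrarily close to $d$, which a coordinate projection sends injectively into $\ell^p(\Gamma)$. In particular, $\dlp$ does not satisfy P2.
\end{cor}

\begin{proof}
Combine theorem \ref{tmid}(b) with proposition \ref{pcont}.
\end{proof}

%-------------------------------------------------------------------
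\section{Further remarks and questions}\label{sfin}
%-------------------------------------------------------------------

\begin{rem}
In the closing remarks of \cite{MP}, Monod and Petersen make a second conjecture. For $\Gamma$ countable amenable and $p\in[1,\infty[$, it says that a closed invariant $Y\subset\ell^p(\Gamma)$ meets some exhaustion trivially if and only if $\dlp Y=0$. This is false for every infinite such $\Gamma$ and every $p\in\,]1,2[$. The spaces $Y'_m$ of theorem \ref{tmid}(a) meet an exhaustion trivially, and $\dlp Y'_m\to1$ by proposition \ref{pcont}.
\end{rem}

Some subspaces do meet every exhaustion. Let $\Gamma$ be Abelian, $V=\kk$ and $p<\infty$, and suppose that $Y$ contains a non-zero $y\in\ell^1(\Gamma)$. If $y_n\in Y_n$ tends to $\delta_e$, then $yy_n=y_ny$ lies in $Y\cap Y_n$ and tends to $y$. This does not extend to $V=\kk^2$: by theorem \ref{tmid}(b), even $\{0\}\oplus\ell^p(\Gamma)$ meets some exhaustion trivially when $p\neq1,2$.

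\begin{ques}
For $p\in\,]1,\infty[$, $p\neq2$, which closed invariant subspaces of $\ell^p(\Gamma;V)$ meet every exhaustion non-trivially?
\end{ques}

Finally, the argument given here does not apply to $c_0(\Gamma)$. In that case $\|\cdot\|_A$ is the norm of the space itself, and the analogue of proposition \ref{pfact} is false.

\begin{ques}
Does theorem \ref{tmid} hold for $c_0(\Gamma;V)$ and every infinite group $\Gamma$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AB} E.~Abakumov and A.~Borichev, \emph{Shift invariant subspaces with arbitrary indices in $\ell^p$ spaces}, J. Funct. Anal. \textbf{188} (2002), 1--26.

\bibitem{ACP} E.~Abakumov, I.~Chalendar and A.~Poltoratski, \emph{Zero sets in spaces of analytic functions with $p$-summable Taylor coefficients}, arXiv:2611.02159.

\bibitem{ABFP} C.~Apostol, H.~Bercovici, C.~Foias and C.~Pearcy, \emph{Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I}, J. Funct. Anal. \textbf{63} (1985), 369--404.

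\bibitem{Bro} S.~W.~Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory \textbf{1} (1978), 310--333.

\bibitem{Die} J.~Diestel, \emph{Sequences and series in Banach spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

\bibitem{Gou} A.~Gournay, \emph{Further properties of $\ell^p$ dimension}, arXiv:1202.5266. Statement numbers refer to this preprint.

\bibitem{Her} C.~Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

\bibitem{LO} N.~Lev and A.~Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math. \textbf{174} (2011), 519--541.

\bibitem{Luc} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{MP} N.~Monod and H.~D.~Petersen, \emph{An obstruction to $\ell^p$-dimension}, Ann. Inst. Fourier \textbf{64} (2014), 1363--1371.

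\bibitem{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Ros} H.~P.~Rosenthal, \emph{On quasi-complemented subspaces of Banach spaces, with an appendix on compactness of operators from $L^p(\mu)$ to $L^r(\nu)$}, J. Funct. Anal. \textbf{4} (1969), 176--214.

\bibitem{Sae} S.~Saeki, \emph{The $L^p$-conjecture and Young's inequality}, Illinois J. Math. \textbf{34} (1990), no.~3.

\end{thebibliography}

\end{document}
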